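# Linear Subsidies Halve Envy for Monotone Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fair division, *subsidies* are payments that remove the envy caused by indivisible goods. Suppose that $n$ agents have monotone valuations and that no good adds more than one dollar to any bundle. It is open whether a total subsidy of $O(n)$ always eliminates envy, and the best known bound is $O(n\log n)$. We show that $2n-1$ dollars suffice to allocate all goods so that no agent envies another by more than half a dollar. Without money the best possible guarantee is one dollar, and any constant improvement on it costs $\Omega(n)$. For dichotomous valuations we obtain more: some complete allocation is EFX without subsidies and exactly envy-free with subsidies of zero or one dollar. This answers, in a stronger form, a question of Barman, Krishna, Narahari and Sadhukhan. Both outcomes can be computed in polynomial time. The exact problem for general monotone valuations remains open.

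## 1 Introduction

Envy-free allocations of indivisible goods need not exist, and one remedy is to compensate agents with money. Halpern and Shah [13] asked how much money is needed when every good is worth at most one dollar. For additive valuations, one dollar per agent and $n-1$ dollars in total suffice [5]. A single good that everybody wants shows that this is optimal.

For general monotone valuations the picture is incomplete. The first bounds on the total subsidy were quadratic in $n$ [5, 14]. They were improved to $O(n^{3/2}\sqrt{\log n})$ by Dupré la Tour and Suzuki [11], and then to $O(n\log n)$ by Dupré la Tour, Mackenzie and Suzuki [10]. No instance is known to need more than $n-1$ dollars, and whether a linear total suffices is open [11].

We study what a linear budget can achieve. With no money at all, the envy-cycle algorithm of Lipton et al. [15] leaves envy of at most one dollar, and this cannot be improved. To our knowledge, no linear budget was known to reduce this guarantee by any constant for all monotone valuations. Our first result is that $2n-1$ dollars reduce it to one half. This determines the optimal total subsidy up to a constant factor for every fixed tolerance $\varepsilon\in[1/2,1)$.

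Our second result concerns *dichotomous* valuations, whose marginal values are all zero or one. Barman et al. [2] proved that subsidies of zero or one dollar eliminate envy for this class. Their allocation need not be envy-free up to one good (EF1) when the money is withheld. They left open whether the two guarantees can be combined, as they can for additive valuations [5]. We show that they can, even with the stronger notion EFX in place of EF1.

Both proofs rest on one construction. Each agent has a utility *level*, the levels determine a subsidy for every bundle, and an agent may hold any bundle that brings her close enough to her level. With a tolerance of one half, some agent can hold a given bundle both before and after a good is added to it. This lets us place goods one at a time, and each placement costs at most one dollar *in total*.

We do not settle the exact problem for monotone valuations. Our argument needs the tolerance of one half, as Example 11 shows, and it bounds the sum of the subsidies without giving a constant bound on each. Table 1 lists the results.

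| Valuations | Envy after subsidies | Total subsidy | Lower bound |
|---|---|---|---|
| Monotone | $0$ | $O(n\log n)$ [10] | $n-1$ |
| Monotone | $\le 1/2$ | $2n-1$ (Thm. 8) | $(n-1)/2$ |
| Marginals in $\{0,\frac1q,\dots,1\}$ | $\le\lfloor q/2\rfloor/q$ | $2n-1$ (Cor. 10) | $(n-1)/2$ |
| Dichotomous | $0$, and EFX without subsidies | $n-1$ (Thm. 12) | $n-1$ |

*Table 1: Worst-case total subsidy for complete allocations.*

## 2 Preliminaries

**Valuations.** There is a set $N$ of $n\ge1$ agents and a set $M$ of $m$ goods. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$. Her *marginal value* for $g\notin S$ is $v_i(g\mid S)=v_i(S+g)-v_i(S)$. Throughout, we assume that
$$0\le v_i(g\mid S)\le 1\qquad\text{for all } i,\ S \text{ and } g\notin S .$$
The valuations are *dichotomous* if every marginal value is $0$ or $1$.

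**Outcomes.** An *allocation* $A=(A_i)_{i\in N}$ consists of pairwise disjoint, possibly empty, bundles. It is *complete* if their union is $M$. An *outcome* is an allocation together with subsidies $p\in\mathbb R_{\ge0}^N$. Its *total subsidy* is $\sum_i p_i$.

**Envy.** An outcome has *envy at most $\varepsilon$* if
$$v_i(A_i)+p_i\ \ge\ v_i(A_j)+p_j-\varepsilon\qquad\text{for all } i,j\in N .$$
It is *envy-free* if this holds with $\varepsilon=0$. An allocation is *EFX* [7] if $v_i(A_i)\ge v_i(A_j-h)$ for all $i,j$ and all $h\in A_j$. We use the strong version, in which $h$ may have marginal value zero. The weaker notion *EF1* asks for the inequality only for some $h\in A_j$, whenever $A_j\neq\emptyset$.

**Computation.** Valuations are accessed by value queries. Polynomial time means that the number of queries and arithmetic operations is polynomial in $n$ and $m$.

## 3 From Subsidies to Levels

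Subsidies are easier to control when they are derived from the utilities that agents are meant to reach. We first set up this view and then give three lemmas that both main results use.

**Definition 1.** Let $u\in\mathbb R^N$ be a vector of *levels* and let $S\subseteq M$. The *gap* of agent $i$ on $S$ and the *price* of $S$ are
$$\gamma_i(S)=u_i-v_i(S),\qquad \pi(S)=\min_{i\in N}\gamma_i(S).$$
An agent attaining the minimum is a *leader* of $S$. For $\tau\ge 0$, agent $i$ *$\tau$-accepts* $S$ if $\gamma_i(S)\le\pi(S)+\tau$.

Thus $\pi(S)$ is the largest subsidy that can accompany $S$ without taking any agent above her level. Raising levels never lowers a price, and the bounds on marginal values give
$$\pi(S)-1\ \le\ \pi(S+g)\ \le\ \pi(S). \tag{1}$$

**Definition 2.** A *$\tau$-configuration* $(B,o,u)$ consists of pairwise disjoint bundles $B_1,\dots,B_n$, a bijection $o:[n]\to N$ naming their owners, and levels $u$, such that for every index $x\in[n]$:

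1. $\pi(B_x)\ge0$;
2. $o(x)$ $\tau$-accepts $B_x$.

Its *outcome* gives agent $o(x)$ the bundle $B_x$ and the subsidy $\pi(B_x)$.

**Proposition 3.** *The outcome of a $\tau$-configuration has envy at most $\tau$.*

*Proof.* Let $i=o(x)$. For every index $y$,
$$v_i(B_y)+\pi(B_y)\le u_i\le v_i(B_x)+\pi(B_x)+\tau .$$
The first inequality is the definition of the price. The second holds because $i$ $\tau$-accepts $B_x$. ∎

The *acceptance graph* of a $\tau$-configuration has vertex set $[n]$, with an arc $x\to y$ whenever $o(y)$ $\tau$-accepts $B_x$. An index $x$ is *ready* if $\pi(B_x)\ge1$. By (1), a ready bundle can take a good without its price becoming negative.

A configuration is *saturated* if every index has a path, possibly of length zero, to a ready index. Its *deficit* is
$$D=\sum_{x\in[n]}\max\{0,\,1-\pi(B_x)\}.$$

The first lemma saturates a configuration and charges the rise in levels to the deficit. The procedure is an ascending auction in the style of [9], and the proof is in Appendix A.

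**Lemma 4.** *Given a $\tau$-configuration $(B,o,u)$ with deficit $D$, one can compute in polynomial time levels $u'\ge u$ such that $(B,o,u')$ is a saturated $\tau$-configuration. Moreover:*

- (a) *its deficit $D'$ satisfies $\sum_i(u_i'-u_i)\le D-D'$;*
- (b) *if $\tau=0$ and every bundle has price at most $1$ under $u$, then the same holds under $u'$;*
- (c) *if $\tau$, the levels $u$ and all values are multiples of $1/q$ for a positive integer $q$, then so are the levels $u'$.*

Saturation provides a ready bundle that can be given to any agent who accepts it.

**Lemma 5.** *In a saturated $\tau$-configuration one can find in polynomial time a ready index $x$ with the following property. For every agent $c$ who $\tau$-accepts $B_x$, one can find a bijection $o':[n]\to N$ such that $o'(x)=c$ and $o'(y)$ $\tau$-accepts $B_y$ for all $y\ne x$.*

*Proof.* Let $K$ be a strongly connected component of the acceptance graph that no arc leaves. By saturation, $K$ contains a ready index $x$.

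Suppose that $c=o(z)$ $\tau$-accepts $B_x$. Then $x\to z$ is an arc, so $z\in K$. Take a simple path
$$z=z_0\to z_1\to\dots\to z_r=x,$$
where $r=0$ is allowed. Put $o'(z_j)=o(z_{j+1})$ for $0\le j<r$, put $o'(x)=c$, and keep all other owners. This permutes the owners along the path. By the definition of an arc, $o(z_{j+1})$ $\tau$-accepts $B_{z_j}$. ∎

The third lemma is the source of the constant one half.

**Lemma 6.** *For all levels $u$, all $S\subseteq M$ and all $g\notin S$, some agent $\frac12$-accepts both $S$ and $S+g$.*

*Proof.* Let $s$ be a leader of $S$ and let $t$ be a leader of $S+g$. Put
$$a=\gamma_t(S)-\gamma_s(S)\ge0,\qquad b=\gamma_s(S+g)-\gamma_t(S+g)\ge0 .$$
The levels cancel in the sum, so
$$a+b=v_t(g\mid S)-v_s(g\mid S)\le1. \tag{2}$$
If $a\le\frac12$, then $t$ $\frac12$-accepts both sets. Otherwise $b\le\frac12$, and $s$ does. ∎

## 4 Linear Subsidies: Monotone Valuations

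The algorithm has two phases. The first allocates all but fewer than $n$ goods and leaves no envy. The second places the remaining goods one at a time.

The first phase is that of Dupré la Tour, Mackenzie and Suzuki [10], who relate it to an argument of Chaudhury et al. [8]. Their version keeps every subsidy below two dollars. The form below only adapts it to levels, and Appendix A gives a proof for completeness.

**Lemma 7.** *One can compute in polynomial time a $0$-configuration in which every bundle has price at most $1$ and at most $n-1$ goods are unallocated.*

**Theorem 8.** *For monotone valuations with marginal values at most one, there is an outcome with a complete allocation, envy at most $1/2$, and total subsidy at most $2n-1$. It can be computed in polynomial time.*

*Proof.* Let $(B^0,o^0,u^0)$ be the configuration given by Lemma 7. Let $k\le n-1$ be the number of unallocated goods, let $\pi_x^0\in[0,1]$ be the price of $B_x^0$, and let $D^0$ be the deficit. Then
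$$\sum_x\pi^0_x+D^0=n. \tag{3}$$

Every $0$-configuration is a $\frac12$-configuration. For each unallocated good $g$ in turn, perform these steps with $\tau=\frac12$.

1. Saturate the configuration, using Lemma 4.
2. Take the ready index $x$ given by Lemma 5.
3. Using Lemma 6, choose an agent $c$ who $\frac12$-accepts both $B_x$ and $B_x+g$.
4. Replace $o$ by the bijection that Lemma 5 gives for $c$, and replace $B_x$ by $B_x+g$.

*Envy.* Step 4 changes neither the levels nor any bundle other than $B_x$. Since $x$ is ready, (1) gives $\pi(B_x+g)\ge0$. Agent $c$ $\frac12$-accepts $B_x+g$, and Lemma 5 covers the other owners. Hence the result is again a $\frac12$-configuration. After $k$ rounds the allocation is complete, and Proposition 3 bounds the envy by $\frac12$.

*Levels.* Let $(B,o,u)$ be the final configuration. Levels change only in Step 1, where by Lemma 4(a) their sum rises by at most the amount by which the deficit falls. The deficit rises only in Step 4, where by (1) it rises by at most one. The deficit is never negative, so
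$$\sum_{i}(u_i-u_i^0)\ \le\ D^0+k. \tag{4}$$

*Subsidies.* Fix an index $x$ and let $i=o^0(x)$ be its owner at the *start* of the second phase. She was then a leader of $B^0_x$, and $B_x^0\subseteq B_x$. By monotonicity, the final price satisfies
$$\pi(B_x)\ \le\ u_i-v_i(B_x)\ \le\ u_i-v_i(B_x^0)\ =\ \pi_x^0+(u_i-u_i^0).$$
Distinct indices have distinct initial owners. Summing over $x$ and using (4) and then (3), we obtain
$$\sum_x\pi(B_x)\ \le\ \sum_x\pi_x^0+D^0+k\ =\ n+k\ \le\ 2n-1 .$$

There are fewer than $n$ rounds, and each takes polynomial time. ∎

The linear order of this bound cannot be improved.

**Corollary 9.** *For every fixed $\varepsilon\in[1/2,1)$, the worst-case total subsidy needed for a complete allocation with envy at most $\varepsilon$ is $\Theta(n)$.*

*Proof.* Theorem 8 gives the upper bound. For the lower bound, take one good that is worth one dollar to every agent. Each of the $n-1$ agents who do not receive it needs a subsidy of at least $1-\varepsilon$. ∎

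The tolerance enters the proof only through (2). It can therefore be lowered when agents disagree less about marginal values, or when values are discrete.

**Corollary 10.** *In Theorem 8, the bound $1/2$ on the envy can be replaced by:*

- (a) *$\Delta/2$, given a number $\Delta$ such that $|v_i(g\mid S)-v_j(g\mid S)|\le\Delta$ for all $i,j,S$ and $g\notin S$;*
- (b) *$\lfloor q/2\rfloor/q$, if all marginal values are multiples of $1/q$ for a given positive integer $q$.*

*Proof.* Run the second phase with $\tau$ equal to the stated bound. It suffices to check that $\min\{a,b\}\le\tau$ in (2). In case (a), we have $a+b\le\Delta$. In case (b), the levels start at zero in the proof of Lemma 7 and change only through Lemma 4, so they remain multiples of $1/q$. Thus $a$ and $b$ are multiples of $1/q$ with sum at most one. ∎

In general, Lemma 6 fails for every smaller tolerance.

**Example 11.** Take two agents and three goods $b_1,b_2,g$. For $\{i,j\}=\{1,2\}$, let
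$$v_i(\{b_j\})=v_i(\{g\})=0,\qquad v_i(\{b_i\})=v_i(\{b_i,g\})=v_i(\{b_1,b_2\})=\tfrac12,\qquad v_i(\{b_j,g\})=v_i(M)=1 .$$
Let $B_i=\{b_i\}$ belong to agent $i$, and let both levels be $3/2$. Both indices are ready. For $\tau<\frac12$, only agent $i$ $\tau$-accepts $B_i$, and only agent $j$ $\tau$-accepts $B_i+g$. So neither bundle can take $g$ at these levels.

This example limits the method and is not a lower bound on subsidies. One could proceed by raising an agent whose bundle is already ready, but the deficit does not pay for such a rise.

## 5 Unit Subsidies and EFX: Dichotomous Valuations

For dichotomous valuations no tolerance is needed, because an agent who is not a leader of a bundle is a whole dollar behind. We combine this fact with the device, used by Chaudhury et al. [8] for EFX with charity, of shrinking a bundle to a minimal subset that is still wanted.

**Theorem 12.** *For dichotomous valuations there are a complete allocation $A$ and subsidies $p\in\{0,1\}^N$ such that $A$ is EFX, the outcome $(A,p)$ is envy-free, and $\sum_i p_i\le n-1$. They can be computed in polynomial time.*

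*Proof.* We maintain a $0$-configuration with integer levels that satisfies two invariants:

- (I1) $\pi(B_x)\in\{0,1\}$ for every index $x$;
- (I2) $\pi(B_x-h)\ge1$ for every index $x$ and every $h\in B_x$.

Empty bundles with all levels zero satisfy both.

While some good $g$ is unallocated, saturate the configuration. By Lemma 4(b) and (c), the levels remain integers and (I1) is preserved. So is (I2), because prices do not fall. Take the ready index $x$ given by Lemma 5. Then $\pi(B_x)=1$, so $\pi(B_x+g)\in\{0,1\}$ by (1).

*Case 1: $\pi(B_x+g)=1$.* Replace $B_x$ by $B_x+g$. The owner's gap was one and has not increased, so she is still a leader. By (1), every subset of the new bundle has price at least one. Both invariants hold.

*Case 2: $\pi(B_x+g)=0$.* Start with $S=B_x+g$, and delete goods from $S$ as long as its price stays zero. Prices are integers and do not fall under deletion. Hence the final set satisfies $\pi(S)=0$ and $\pi(S-h)\ge1$ for all $h\in S$.

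Let $c$ be a leader of $S$. Then $v_c(S)=u_c$, and therefore
$$v_c(B_x)\ \ge\ v_c(B_x+g)-1\ \ge\ v_c(S)-1\ =\ u_c-1 .$$
Thus $\gamma_c(B_x)\le1=\pi(B_x)$, so $c$ is also a leader of $B_x$. Replace $o$ by the bijection that Lemma 5 gives for $c$, and replace $B_x$ by $S$. The deleted goods become unallocated. The result is a $0$-configuration satisfying (I1) and (I2).

*Termination.* In a $0$-configuration, the welfare is
$$\sum_x v_{o(x)}(B_x)=\sum_i u_i-\sum_x\pi(B_x).$$
Saturation changes neither bundles nor owners, so it preserves the welfare. Case 1 also preserves it, and allocates one more good. Case 2 keeps the levels and lowers one price by one, so it raises the welfare by one.

The welfare starts at zero and is at most $m$, so Case 2 occurs at most $m$ times. Case 1 occurs at most $m$ times in a row. The procedure therefore ends with a complete allocation after $O(m^2)$ rounds, each taking polynomial time.

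*Fairness.* Let $(A,p)$ be the final outcome. It is envy-free by Proposition 3, and $p\in\{0,1\}^N$ by (I1). For all agents $i,j$ and every $h\in A_j$,
$$v_i(A_j-h)\ \le\ u_i-\pi(A_j-h)\ \le\ u_i-1\ \le\ u_i-\pi(A_i)\ =\ v_i(A_i).$$
Here we used, in order, the definition of the price, (I2), (I1), and the fact that $i$ is a leader of $A_i$. Hence $A$ is EFX.

Finally, if every subsidy equals one, replace them all by zero. This preserves envy-freeness, and the total is then at most $n-1$ in every case. ∎

The instance with one good shows that the total $n-1$ is optimal. Since EFX implies EF1, Theorem 12 answers the question of Barman et al. [2] positively.

## 6 Conclusions & Related and Future Work

**Approximate vs. exact envy-freeness – connections with subsidy bounds.** The closest work to Theorem 8 is [10], from which we take the first phase. The two algorithms differ on the last $n-1$ goods. To keep envy at zero, the algorithm of [10] raises the subsidy limits of some bundles, and this accounts for its logarithmic factor. With a tolerance of one half, we raise an agent's level only while her bundle is too cheap to take another good. That restriction yields (4) and hence the linear total. Neither result implies the other.

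**Subsidies vs. removal of goods – connections with EF1 and EFX.** Each half of Theorem 12 was known separately. Unit subsidies are due to Barman et al. [2], following the matroid-rank case of Goko et al. [12]. The existence of EFX allocations for dichotomous valuations is due to Bu, Song and Yu [6], who also use strongly connected components of an envy graph extended by ties. Our contribution is that one allocation has both properties.

Theorem 12 cannot extend to all monotone valuations. EFX allocations need not exist [1], and even for submodular valuations there may be no EF1 allocation that subsidies can make envy-free [16].

**Levels vs. auction prices – connections with assignment markets.** Levels and prices are the dual variables of an assignment problem. Acceptance up to $\tau$ is a form of the approximate complementary slackness used in Bertsekas's auction algorithm [4]. Raising a closed set of agents until a new arc appears is familiar from multi-item auctions [9] and from the division of mixed divisible and indivisible goods [3]. Passing bundles along a cycle is the basic step of Lipton et al. [15]. What we add is Lemma 6, together with the accounting that bounds each final price through the bundle's initial owner.

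**Future work: smaller tolerances and individual bounds.** The main question is still whether $O(n)$ dollars eliminate envy entirely. A natural next step is a linear bound for every fixed tolerance $\varepsilon>0$. Our method does not give an exact linear bound even when all marginal values lie in $\{0,\frac12,1\}$, which is the setting of Example 11. It would also be interesting to obtain Theorem 8 with a constant subsidy for each agent.

## References

1. H. Akrami, S. Mackenzie, A. Mayorov, K. Mehlhorn, S. Srinivas, M. Suzuki, C. Weidenbach. EFX need not exist. arXiv:2604.18216.
2. S. Barman, A. Krishna, Y. Narahari, S. Sadhukhan. Achieving envy-freeness with limited subsidies under dichotomous valuations. IJCAI 2022.
3. X. Bei, Z. Li, J. Liu, S. Liu, X. Lu. Fair division of mixed divisible and indivisible goods. *Artificial Intelligence*, 2021.
4. D. P. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. *Annals of Operations Research*, 1988.
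5. J. Brustle, J. Dippel, V. V. Narayan, M. Suzuki, A. Vetta. One dollar each eliminates envy. EC 2020.
6. X. Bu, J. Song, Z. Yu. EFX allocations exist for binary valuations. IJTCS-FAW 2023.
7. I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation*, 2019.
8. B. R. Chaudhury, T. Kavitha, K. Mehlhorn, A. Sgouritsa. A little charity guarantees almost envy-freeness. *SIAM Journal on Computing*, 2021.
9. G. Demange, D. Gale, M. Sotomayor. Multi-item auctions. *Journal of Political Economy*, 1986.
10. M. Dupré la Tour, S. Mackenzie, M. Suzuki. Logarithmic subsidies suffice for envy-freeness with monotone valuations. arXiv:2612.40813.
11. M. Dupré la Tour, M. Suzuki. Subquadratic subsidies for nonnegative or nonpositive valuations. arXiv:2609.08272.
12. H. Goko, A. Igarashi, Y. Kawase, K. Makino, H. Sumita, A. Tamura, Y. Yokoi, M. Yokoo. Fair and truthful mechanism with limited subsidy. arXiv:2105.01801.
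13. D. Halpern, N. Shah. Fair division with subsidy. SAGT 2019.
14. Y. Kawase, K. Makino, H. Sumita, A. Tamura, M. Yokoo. Towards optimal subsidy bounds for envy-freeable allocations. arXiv:2308.11230.
15. R. J. Lipton, E. Markakis, E. Mossel, A. Saberi. On approximately fair allocations of indivisible goods. EC 2004.
16. S. Panchapakesan, R. Vaish. Best-of-both-worlds fair division via subsidies. arXiv:2610.14994.

## A Proofs

**Proof of Lemma 4.** Let $U$ be the set of indices with no path to a ready index. If $U$ is empty, the configuration is saturated. Otherwise no index of $U$ is ready, and no arc leaves $U$. So all the numbers
$$1-\pi(B_x)\quad(x\in U),\qquad\qquad \gamma_i(B_x)-\pi(B_x)-\tau\quad(x\in U,\ i\notin o(U))$$
are positive. Let $\eta$ be the smallest of them, and add $\eta$ to the level of every agent in $o(U)$.

*Indices in $U$.* Let $x\in U$. Every leader of $B_x$ lies in $o(U)$, and every agent outside $o(U)$ has gap at least $\pi(B_x)+\tau+\eta$. Hence the price of $B_x$ rises by exactly $\eta$, to a value of at most one. The owner's gap also rises by $\eta$, so she still $\tau$-accepts $B_x$.

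*Indices outside $U$.* Let $x\notin U$. The price of $B_x$ does not fall, and the gaps of agents outside $o(U)$ do not change. Hence the owner still $\tau$-accepts $B_x$, all arcs between indices outside $U$ survive, and ready indices stay ready. A path to a ready index never passes through $U$, so $x$ keeps such a path.

*Progress.* We again have a $\tau$-configuration. By the choice of $\eta$, some index of $U$ becomes ready or gains an arc to an index outside $U$. The set of indices with no path to a ready index therefore shrinks strictly. After at most $n$ repetitions the configuration is saturated.

For (a), one repetition raises the sum of the levels by $\eta|U|$. It lowers the deficit of each index in $U$ by $\eta$ and raises the deficit of no index.

For (b), prices in $U$ stay at most one. If $\tau=0$ and $x\notin U$, the owner of $B_x$ is a leader whose gap is unchanged, so the price of $B_x$ is unchanged.

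For (c), each of the numbers defining $\eta$ is a multiple of $1/q$. ∎

**Proof of Lemma 7.** Start with empty bundles, arbitrary owners and all levels zero. This is a $0$-configuration with all prices zero.

While at least $n$ goods are unallocated, saturate the configuration. Prices remain in $[0,1]$ by Lemma 4(b). Choose distinct unallocated goods $g_x$, one for each ready index $x$, and define $f:[n]\to[n]$ as follows.

- If $x$ is ready, $f(x)$ is the index owned by some leader of $B_x+g_x$.
- If $x$ is not ready, $f(x)$ is the next vertex on a shortest path from $x$ to the set of ready indices.

The map $f$ has a cycle $Z$, possibly a loop. At an index that is not ready, applying $f$ strictly decreases the distance to the ready indices. Hence $Z$ contains a ready index.

Add $g_x$ to $B_x$ for every ready $x\in Z$. Simultaneously, give every index $x\in Z$ to the agent $o(f(x))$. Since $f$ permutes $Z$, the new owner map is a bijection. By the definition of $f$, every new owner is a leader of her new bundle. By (1), the enlarged bundles have prices in $[0,1]$.

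Each round allocates at least one good, so there are at most $m$ rounds. ∎

## B Algorithms

**Algorithm 1: Monotone valuations.**

1. Compute the $0$-configuration $(B,o,u)$ of Lemma 7, and set $\tau=\frac12$.
2. For each unallocated good $g$:
   1. Saturate the configuration.
   2. Pick a ready index $x$ in a strongly connected component that no arc leaves.
   3. Pick an agent $c$ who $\tau$-accepts both $B_x$ and $B_x+g$.
   4. Give index $x$ to $c$ as in Lemma 5, and add $g$ to $B_x$.
3. Return the outcome of $(B,o,u)$.

**Algorithm 2: Dichotomous valuations.**

1. Start with empty bundles, arbitrary owners, $u=0$ and $\tau=0$.
2. While some good $g$ is unallocated:
   1. Saturate the configuration.
   2. Pick a ready index $x$ in a strongly connected component that no arc leaves.
   3. If $\pi(B_x+g)=1$, add $g$ to $B_x$.
   4. Otherwise, take a minimal $S\subseteq B_x+g$ of price zero. Give index $x$ to a leader of $S$ as in Lemma 5, and replace $B_x$ by $S$.
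3. Return the outcome of $(B,o,u)$, after subtracting the smallest subsidy from all subsidies.
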